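\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{subthm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
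\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Entropy of free products with arbitrary amalgamation]
{Topological entropy of free products with arbitrary amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Dykema and Shlyakhtenko proved that
$\HT(\alpha_1*\alpha_2)=\max(\HT(\alpha_1),\HT(\alpha_2))$ for reduced free
products amalgamated over a finite dimensional $C^*$--algebra $D$. We extend
their theorem to arbitrary $D$. The entropy of $\alpha_1*\alpha_2$ is at most
an entropy of $\alpha_1\oplus\alpha_2$ relative to the expectation onto $D$,
with equality under an Avitzour condition. This gives the maximum formula for
several classes of infinite dimensional amalgams, and shows that free
permutations have zero entropy over every $D$. However, over each infinite
dimensional separable exact $D$ there are two automorphisms of entropy zero
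whose free product has infinite entropy. We also show that zero entropy is not
preserved by split extensions, that an inner automorphism of a type~I algebra
can have infinite entropy, and that entropy is not additive under tensor
products.
\end{abstract}
\maketitle

\section{Introduction.}

The topological entropy of Voiculescu \cite{V}, extended to exact
$C^*$--algebras by Brown \cite{B}, measures how fast a completely positive
approximation must grow in order to follow a finite set along its orbit. The
reduced free product is one of the few constructions for which it has been
computed exactly. After work on free shifts by Brown and Choda \cite{BC} and by
Dykema \cite{D}, it was proved by Brown, Dykema and Shlyakhtenko
\cite[Theorem 5.7]{BDS} that
\begin{equation}\label{eq:max}
\HT(\alpha_1*\alpha_2)=\max(\HT(\alpha_1),\HT(\alpha_2))
\end{equation}
on $A_1*_DA_2$, provided that $D$ is finite dimensional. They also treated
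certain inductive limits of this situation, and proposed to reach arbitrary $D$
through a question about split extensions \cite[Question 1.1]{BDS}. As far as
we know, the general case has remained open. This paper takes up three
problems.

The first is to find the value of $\HT(\alpha_1*\alpha_2)$ for arbitrary $D$. A
completely positive approximation of a finite set also approximates, almost for
free, the matrix polynomials of bounded length in that set. It need not
approximate their images under a conditional expectation $E$. Requiring it to
do so defines an invariant $\HT_E(\alpha)\ge\HT(\alpha)$. Our main result,
Theorem \ref{thm:main}, says that for every $D$
\begin{equation}\label{eq:intro}
\HT(\alpha_1*\alpha_2)\le\HT_E(\alpha_1\oplus\alpha_2),
\end{equation}
where $E:A_1\oplus A_2\to D$ is the average of the two given expectations.
Equality holds when the relative commutants of $D$ satisfy Avitzour's
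condition. The right side of \eqref{eq:intro} is computed in the factors alone.
It reduces to that of \eqref{eq:max} when $D$ is finite dimensional, and in
several cases where it is not (Corollary \ref{cor:tame}). In particular,
\eqref{eq:max} holds for groups amalgamated over an equivariant retract, and
free permutations have entropy zero over every $D$. The last statement answers
\cite[Question 11]{D}, which was settled for finite dimensional $D$ in
\cite{BDS}.

The second problem is to determine the algebras $D$ over which \eqref{eq:max}
always holds. Among separable exact algebras, these are precisely the finite
dimensional ones. Over any other $D$ we construct an inner automorphism
$\alpha$ of an algebra $A\supset D$ such that
\[
\HT(\alpha)=0,\qquad\text{but}\qquad
\HT(\alpha*\id)=\infty\ \text{ on }\ A*_D(D\oplus D)
\]
(Theorem \ref{thm:converse}). So the passage from $\HT$ to $\HT_E$ in
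\eqref{eq:intro} cannot be avoided.

The third problem concerns other permanence properties of entropy, for which
the same ideas give short counterexamples. We answer \cite[Question 1.1]{BDS}
in the negative. We disprove Brown's conjecture \cite{B2} (see also
\cite[\S6]{KL}) that inner automorphisms of type~I algebras have entropy zero.
Finally, we show that the inequality
$\HT(\alpha\otimes\beta)\le\HT(\alpha)+\HT(\beta)$ can be strict, a point left
open in the introduction of \cite{BDS}.

As in \cite{BDS}, the upper bound is reduced to a free product with the
Toeplitz algebra, and we use the embedding constructed there for this purpose.
The Toeplitz case itself is handled differently. We show that approximations
can be produced from norm estimates, and we obtain those estimates from
Pimsner's universal property in a sequence algebra. This use of the universal
property is the idea behind the ``Toeplitz exactness'' of Gao and Kunnawalkam
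Elayavalli \cite{GK}. Our counterexamples to \eqref{eq:max} act trivially on
$D$, so they leave the following open.

\begin{question}
Let $\delta$ be an automorphism of finite entropy of an infinite dimensional
unital $C^*$--algebra $D$. Does \eqref{eq:max} fail for some pair with
$\alpha_1|_D=\alpha_2|_D=\delta$?
\end{question}

\section{Preliminaries.}

\subsection{Completely positive rank and entropy.}
Tensor products are minimal. We write u.c.p.\ and c.c.p.\ for unital and for
contractive completely positive. The set of all rectangular matrices over $A$
is denoted $\Mat(A)$, and linear maps are applied to matrices entrywise.

Let $A\subset B(H)$ be exact and $S\subset\Mat(A)$. Define $\rcp(S,\eps)$ to be
the least rank of a finite dimensional $C^*$--algebra $X$ admitting c.c.p.\
maps $\Phi:A\to X$ and $\Psi:X\to B(H)$ with $\|\Psi\Phi(x)-x\|\le\eps$ for all
$x\in S$. Here $\rank(\bigoplus M_{n_i})=\sum n_i$. By Arveson's extension
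theorem, this number is unchanged if we change the faithful representation or
enlarge $A$. For a sequence of such sets put
\[
\gr(S_n)=\sup_{\eps>0}\limsup_{n\to\infty}\frac1n\log\rcp(S_n,\eps).
\]
If $\alpha\in\Aut(A)$ and $\omega\subset A$, let
$\omega(n)=\omega\cup\alpha(\omega)\cup\dots\cup\alpha^{n-1}(\omega)$. Then
\[
\HT(\alpha)=\sup_\omega\gr(\omega(n)).
\]
Throughout, $\omega$ denotes a finite set of contractions. It may be restricted
to lie in any set with dense linear span.

We use the following facts from \cite{V,B}. Entropy decreases on passing to an
invariant subalgebra, and agrees with classical topological entropy in the
commutative case. Moreover $\HT(\id)=0$, $\HT(\alpha^r)=r\HT(\alpha)$ for
$r\ge1$, $\HT(\alpha\oplus\beta)=\max(\HT(\alpha),\HT(\beta))$, and
$\HT(\alpha\otimes\beta)\le\HT(\alpha)+\HT(\beta)$.

\subsection{Amalgamated free products.}\label{sec:fp}
By a \emph{$D$--probability space} $(A,E)$ we mean a unital exact
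$C^*$--algebra $A$ with a conditional expectation $E$ onto a unital subalgebra
$D$, such that the GNS representation of $E$ is faithful. An automorphism of
$(A,E)$ is an automorphism of $A$ commuting with $E$.

The reduced free product $A_1*_DA_2$ of two such spaces is exact (see
\cite{DS}). Automorphisms $\alpha_j$ of $(A_j,E_j)$ which agree on $D$ have a
common extension $\alpha_1*\alpha_2$ to it. The free product acts faithfully on
the Hilbert $D$--module of reduced words. If $Q_j$ is the projection onto the
words whose first letter comes from $A_j$, then
\begin{equation}\label{eq:pingpong}
Q_1Q_2=0,\qquad (1-Q_j)\,x\,(1-Q_j)=0\quad(x\in\ker E_j).
\end{equation}
We regard $A_1\oplus A_2$ as a $D$--probability space, with $D$ embedded
diagonally and
\[
E(a_1\oplus a_2)=\tfrac12\big(E_1(a_1)+E_2(a_2)\big).
\]

\subsection{Toeplitz--Pimsner algebras.}\label{sec:toeplitz}
Let $A$ be any unital $C^*$--algebra and $E:A\to A$ a u.c.p.\ map. Let $X$ be
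the Hilbert $A$--bimodule obtained from the algebraic tensor product of $A$
with itself and the inner product
$\langle a\otimes b,a'\otimes b'\rangle=b^*E(a^*a')b'$. On the Fock module
$\mathcal F=\bigoplus_{k\ge0}X^{\otimes_Ak}$ let $\ell$ be the creation
operator of $1\otimes1$. Thus
\[
\ell^*a\ell=E(a)\qquad(a\in A).
\]
Put $T(A,E)=C^*(A,\ell)$, and let $E_A:T(A,E)\to A$ be the compression to the
summand of degree zero. The vectors $a_0\ell a_1\cdots\ell a_k\cdot1$ span a
dense subspace of $\mathcal F$. We need three known results. The first requires
no faithfulness assumption.

\begin{thm*}[{\cite{P,FR}}]
If $\pi:A\to C$ is a unital $*$--homomorphism and $v\in C$ satisfies
$v^*\pi(a)v=\pi(E(a))$ for all $a\in A$, then $\pi$ extends to a
$*$--homomorphism $T(A,E)\to C$ sending $\ell$ to $v$.
\end{thm*}

In particular, an automorphism $\alpha$ commuting with $E$ extends to an
automorphism $\bar\alpha$ of $T(A,E)$ fixing $\ell$.

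\begin{thm*}[{\cite{S}; see \cite[\S2.5]{BDS}}]
If $(A,E)$ is a $D$--probability space, then
$T(A,E)\cong A*_D(D\otimes\mathcal T)$, where $\mathcal T$ is the Toeplitz
algebra with its vacuum state. Under this isomorphism $\bar\alpha$ becomes
$\alpha*(\alpha|_D\otimes\id)$.
\end{thm*}

\begin{thm*}[{\cite[Lemma 5.6 and the proof of Theorem 5.7]{BDS}}]
Let $D$ be arbitrary, and let $\alpha_j$ be automorphisms of $D$--probability
spaces $(A_j,E_j)$ which agree on $D$. Let $\sigma$ be the canonical faithful
state on the Cuntz algebra $\mathcal O_2$. There is an embedding
\begin{equation}\label{eq:embed}
A_1*_DA_2\hookrightarrow
T\big((A_1\oplus A_2)\otimes\mathcal O_2,\,E\otimes\sigma\big)
\end{equation}
which intertwines $\alpha_1*\alpha_2$ and
$\overline{(\alpha_1\oplus\alpha_2)\otimes\id}$.
\end{thm*}

\section{Entropy relative to a conditional expectation.}

Let $E$ be a unital conditional expectation on a unital $C^*$--algebra $A$, and
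let $\omega\subset A$. Let $W_0(\omega)$ consist of all matrices $c\Delta c'$,
where $c,c'$ are scalar contractions and $\Delta$ is a diagonal matrix, of any
size, with diagonal entries in $\omega\cup\omega^*\cup\{1\}$. Put
\[
W_{L+1}(\omega)=\{xE(y)z:\ x,y,z\in W_L(\omega)\text{ of compatible sizes}\}.
\]
When $E=\id$ we write $P_L(\omega)$ for these sets. Thus $P_L(\omega)$ consists
of the products of $3^L$ elements of $W_0(\omega)$.

Each $W_L(\omega)$ is a set of contractions which contains $1$ and is closed
under adjoints, direct sums, and multiplication on either side by scalar
contractions. We call such a set \emph{balanced}. In a balanced set, the
matrices of a given size form an absolutely convex set. If
$x,y\in W_L(\omega)$, then $x$, $xy$ and $E(x)$ belong to $W_{L+1}(\omega)$.
The entries of all elements of $W_L(\omega)$ span a space of dimension at most
$(2|\omega|+1)^{3^L}$.

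\begin{defn}
For an automorphism $\alpha$ of a $D$--probability space $(A,E)$, put
\[
\HT_E(\alpha)=\sup_{\omega}\ \sup_L\ \gr\big(W_L(\omega(n))\big).
\]
\end{defn}

Clearly $\HT_E(\alpha)\ge\HT(\alpha)$. The next notion serves to compare the
two.

\begin{defn}
Let $\alpha$ be an automorphism of a unital $C^*$--algebra $A$. A sequence of
sets $S_n\subset\Mat(A)$ is \emph{controlled} if for each $\eps>0$ there are
$\omega$ and $L$ such that, for all $n$, every element of $S_n$ is within
$\eps$ of an element of $L\cdot P_L(\omega(n))$.
\end{defn}

Elementwise sums, products and scalar multiples of controlled sequences are
controlled. So is any sequence that can be approximated, uniformly in $n$, by
controlled ones. A constant sequence $S_n=S$ is controlled if $S$ is bounded
and its entries lie in a finite dimensional subspace, because the coordinate
functionals of that subspace are completely bounded.

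\begin{lem}\label{lem:control}
Let $\Sigma$ be a set of contractions generating $A$ as a unital
$C^*$--algebra. Write $\omega^\sharp=\{1\}\cup\{a,a^*a,aa^*:a\in\omega\}$.
\begin{enumerate}
\item In the definition of a controlled sequence one may take
$\omega\subset\Sigma$.
\item If $A$ is exact and $0<\eta\le1$, then
$\rcp(P_L(\omega),3^{L+1}\sqrt\eta)\le\rcp(\omega^\sharp,\eta)$.
\item If $A$ is exact and $(S_n)$ is controlled, then
\[
\gr(S_n)\le\sup_{\omega\subset\Sigma}\gr(\omega^\sharp(n))=\HT(\alpha).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Moving each element of $\omega$ by at most $\eta$ within the unit ball
moves the elements of $P_L(\omega(n))$ by at most $3^L\eta$. We may therefore
assume that $\omega$ consists of $*$--polynomials in a finite set
$\omega'\subset\Sigma$. Expand the diagonal matrices monomial by monomial. This
gives $W_0(\omega(n))\subset L'\cdot P_{L'}(\omega'(n))$ with $L'$ independent
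of $n$, and (i) follows.

(ii) Suppose that $\theta=\Psi\Phi$ moves each element of $\omega^\sharp$ by at
most $\eta$. Write $\theta=V^*\pi(\cdot)V$, with $\pi$ a unital representation
and $V$ a contraction. Set $\partial(x)=\pi(x)V-Vx$, where $V$ acts diagonally
if $x$ is a matrix. For $a\in\omega\cup\omega^*$,
\[
\partial(a)^*\partial(a)\le\theta(a^*a)-\theta(a)^*a-a^*\theta(a)+a^*a\le3\eta.
\]
Hence $\|\partial(x)\|\le\sqrt{3\eta}$ on $W_0(\omega)$. Since
$\partial(xy)=\pi(x)\partial(y)+\partial(x)y$, we get
$\|\partial(x)\|\le3^L\sqrt{3\eta}$ on $P_L(\omega)$. Finally,
$\theta(x)-x=V^*\partial(x)+(\theta(1)-1)x$.

(iii) The inequality follows from (i) and (ii). Applying it to the controlled
sequences $\omega(n)$, with $\omega$ arbitrary, gives the equality.
\end{proof}

Call a completely bounded map between two unital dynamical systems \emph{tame}
if it takes controlled sequences to controlled sequences. By Lemma
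\ref{lem:control}(i), it is enough to test this on the sequences
$P_L(\omega(n))$ with $\omega$ in a generating set. Sums and compositions of
tame maps are tame, and so are unital equivariant $*$--homomorphisms.

\begin{prop}\label{prop:tame}
Let $\alpha$ be an automorphism of a $D$--probability space $(A,E)$. If
$E:(A,\alpha)\to(D,\alpha|_D)$ is tame, then $\HT_E(\alpha)=\HT(\alpha)$. The
map $E$ is tame in each of the following cases:
\begin{enumerate}
\item $D$ is finite dimensional;
\item every $\alpha$--orbit in $A$ is relatively compact in norm;
\item $E=(\id\otimes\phi)\circ\rho$, where $(B,\beta)$ is any unital
$C^*$--dynamical system, $\phi$ is a state on $B$, and
$\rho:(A,\alpha)\to(D\otimes B,\alpha|_D\otimes\beta)$ is a unital equivariant
$*$--homomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
If $E$ is tame, then $W_L(\omega(n))$ is controlled by induction on $L$, and
Lemma \ref{lem:control}(iii) applies.

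In case (i), the sets $E(P_L(\omega(n)))$ consist of contractions with entries
in a fixed finite dimensional space. In case (ii) the same is true up to an
arbitrarily small error, as one sees by replacing the orbit of $\omega$ by a
finite net in it.

For (iii) it suffices to show that $\id\otimes\phi$ is tame. Let
$\omega=(\omega_D\otimes1)\cup(1\otimes\omega_B)$. An element of
$P_L(\omega(n))$ has the form $x=b_0\Delta_1b_1\cdots\Delta_Nb_N$ with $N=3^L$.
Here the $b_i$ are contractions in $\Mat(B)$, and the $\Delta_i$ are diagonal
with entries in $\omega_D(n)\cup\omega_D(n)^*\cup\{1\}$. Let $\Omega$ be the
GNS vector of $\phi$. Let $K$ be the finite dimensional span of the vectors
obtained by applying at most $N+1$ entries of the $b_i$ to $\Omega$.
Compressing the entries of $b_i$ to $K$ turns $b_i$ into a scalar contraction
$c_i$. Then $(\id\otimes\phi)(x)$ is the corner corresponding to $\Omega$ of
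\[
c_0(\Delta_1\otimes1_K)c_1\cdots(\Delta_N\otimes1_K)c_N ,
\]
so it belongs to $P_L(\omega_D(n))$.
\end{proof}

The last lemma of this section shows that, to approximate a balanced set, one
only has to construct the map $\Phi$.

\begin{lem}\label{lem:dual}
Let $S\subset\Mat(A)$ be balanced and $0<\tau\le1$. Suppose that
$\Phi:A\to M_r$ is u.c.p.\ and that $\|\Phi(x)\|\ge\|x\|-\tau^2$ for every
square matrix $x\in S$. Then $\rcp(S,7\tau)\le r$.
\end{lem}

\begin{proof}
Let $A\subset B(H)$ unitally, and let $x\in S\cap M_k(A)$ be self--adjoint. We
first show that for self--adjoint $y\in M_k$,
\begin{equation}\label{eq:order}
\Phi(x)\le y\otimes1\quad\Longrightarrow\quad x\le(y+7\tau)\otimes1 .
\end{equation}
The function $f(t)=t/(1+\tau t)$ is operator monotone on $[0,\infty)$, and
$t\le f(t)+4\tau$ on $[0,2]$. Put $y'=f(y+1)$. Then $0\le y'\le1/\tau$,
$y'\le y+1$ and $\Phi(x)+1\le y'+4\tau$. The element $z=x+1+1/\tau-y'$ is
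positive, belongs to $(2+1/\tau)S$, and satisfies $\Phi(z)\le1/\tau+4\tau$.
Therefore
\[
\|z\|\le1/\tau+4\tau+(2+1/\tau)\tau^2\le1/\tau+7\tau .
\]
Thus $x\le y'-1+7\tau\le y+7\tau$, which is \eqref{eq:order}.

Let $\xi=(\xi_i)\in H^k$ be a unit vector, and let $\rho$ be the state it
defines on $M_k$. By the Hahn--Banach theorem, $\rho$ extends to a state
$\rho'$ on $M_k\otimes M_r$ with
\[
\rho'(\Phi(x))=\inf\{\rho(y):\Phi(x)\le y\otimes1\}.
\]
By \eqref{eq:order}, this is at least $\langle x\xi,\xi\rangle-7\tau$.
Represent $\rho'$ by a vector $(\xi_i')\in(\mathbb C^r\otimes K)^k$. The
families $(\xi_i)$ and $(\xi'_i)$ have the same Gram matrix, so there is a
partial isometry $V:H\to\mathbb C^r\otimes K$ with $V\xi_i=\xi_i'$. The c.c.p.\
map $\Psi(m)=V^*(m\otimes1)V$ then satisfies
\[
F_{x,\xi}(\Psi):=\langle(x-\Psi\Phi(x))\xi,\xi\rangle\le7\tau .
\]

The $F_{x,\xi}$ are continuous affine functions on the set of c.c.p.\ maps
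$M_r\to B(H)$, which is convex and point--weak$^*$ compact. They form a convex
family, because $S$ is closed under direct sums. By the minimax theorem, a
single $\Psi$ satisfies $F_{x,\xi}(\Psi)\le7\tau$ for all $x$ and $\xi$. For
arbitrary $x\in S$, apply this to
$\pm\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)\in S$ to get
$\|x-\Psi\Phi(x)\|\le7\tau$.
\end{proof}

\section{Entropy in Toeplitz--Pimsner algebras.}

The goal of this section is the following theorem. For finite dimensional $D$
it reduces, by Proposition \ref{prop:tame}, to \cite[Theorem 4.1]{BDS}.

\begin{thm}\label{thm:toeplitz}
Let $\alpha$ be an automorphism of a $D$--probability space $(A,E)$, with $D$
arbitrary. Then its extension to $T(A,E)=A*_D(D\otimes\mathcal T)$ satisfies
$\HT(\bar\alpha)=\HT_E(\alpha)$.
\end{thm}

Write $T=T(A,E)$, and $\|y\|_2=\|E_A(y^*y)\|^{1/2}$ for $y\in\Mat(T)$. For
$\omega\subset A$ put $\omega^+=\omega\cup\{\ell,\ell\ell^*\}$. A square matrix
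$x\in W_0(\omega^+)$ has the form
\begin{equation}\label{eq:pencil}
x=z+c_1\ell+c_2\ell^*+c_3\ell\ell^*,
\end{equation}
where $z\in W_0(\omega)$, the $c_i$ are scalar contractions, and $\ell$ acts
diagonally. Let $Y_L(\omega)$ be the set of sums of at most $L$ products
$z_0\ell z_1\cdots\ell z_s$, where $s\le L$ and the $z_i$ are square matrices
of a common size in $L\cdot W_L(\omega)$. The point of the next lemma is that
$L$ depends neither on $\omega$ nor on the size of $x$.

\begin{lem}\label{lem:test}
For every $\tau>0$ there is $L$ with the following property. For every
$\omega\subset A$ and every square $x\in W_0(\omega^+)$, there is
$y\in Y_L(\omega)$ with $\|y\|_2\le1$ and $\|xy\|_2\ge\|x\|-\tau$.
\end{lem}

\begin{proof}
Suppose not. Then for each $n$ there are $\omega_n$ and a $k_n\times k_n$
matrix $x_n\in W_0(\omega_n^+)$ for which no $y\in Y_n(\omega_n)$ works. The
sets $Y_L(\omega)$ increase with $L$, so we may pass to a subsequence and
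assume that $\|x_n\|\to\mu$. Put
\[
\mathcal Q=\prod_nM_{k_n}(T)\Big/\bigoplus_nM_{k_n}(T).
\]
Let $\mathcal A_0\subset\mathcal Q$ consist of the classes of sequences $(z_n)$
such that $z_n\in L\cdot W_L(\omega_n)$ for some $L$ independent of $n$. This
is a unital $*$--algebra. Applying $E$ termwise defines a u.c.p.\ map
$\mathcal E$ of its closure $\mathcal A$ into itself.

The class $v\in\mathcal Q$ of $(1_{k_n}\otimes\ell)$ satisfies
$v^*zv=\mathcal E(z)$ for $z\in\mathcal A$. The universal property therefore
gives a $*$--homomorphism $T(\mathcal A,\mathcal E)\to\mathcal Q$. The class of
$(x_n)$ is the image of the element $\tilde x$ given by \eqref{eq:pencil}, with
the corresponding coefficients in $\mathcal A_0$. Thus $\|\tilde x\|\ge\mu$ on
the Fock module of $(\mathcal A,\mathcal E)$. So there is a finite sum
$\tilde y$ of vectors $z_0\ell z_1\cdots\ell z_s\cdot1$, with
$z_i\in\mathcal A_0$, such that $\|\tilde y\|<1$ and
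$\|\tilde x\tilde y\|>\mu-\tau$.

Choosing representatives of the $z_i$, we obtain $y_n\in Y_L(\omega_n)$ for a
fixed $L$. In both Fock modules, inner products are computed from the same two
rules: $\ell^*z\ell$ is the expectation of $z$, and $\ell^*$ vanishes in degree
zero. Hence
\[
\|\tilde y\|=\limsup_n\|y_n\|_2,\qquad
\|\tilde x\tilde y\|=\limsup_n\|x_ny_n\|_2 .
\]
It follows that $y_n$ works for $x_n$ for infinitely many $n\ge L$, a
contradiction.
\end{proof}

\begin{prop}\label{prop:rank}
For every $0<\eps\le1$ there are $M$, $C$ and $\eta>0$ such that, for all
$\omega\subset A$,
\[
\rcp(\omega^+,\eps)\le(2|\omega|+4)^{C}\,\rcp(W_M(\omega),\eta).
\]
\end{prop}

\begin{proof}
Let $\tau=\eps^2/98$, and take $L$ from Lemma \ref{lem:test}. For $x$ as in
\eqref{eq:pencil} and $y\in Y_L(\omega)$, expand $E_A(y^*x^*xy)$ by the two
rules above. This expresses it in terms of elements of $L\cdot W_L(\omega)$,
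using a bounded number of sums, products and applications of $E$. It therefore
lies in $M\cdot W_M(\omega)$, for some $M$ depending only on $L$. Put
$\eta=\tau^2/M$ and $r=\rcp(W_M(\omega),\eta)$.

There is a c.c.p.\ map $\Phi:A\to M_r$ with $\|\Phi(u)\|\ge\|u\|-\tau^2$ for
all $u\in M\cdot W_M(\omega)$. Write $\Phi=V^*\pi(\cdot)V$, where $\pi$ is a
unital representation on a Hilbert space $K$ and $V:\mathbb C^r\to K$ is a
contraction. Let $F$ be the range of $V$. The algebra $T$ acts on
$\mathcal F\otimes_\pi K$, which contains $K$ as its part of degree zero.

Let $x\in W_0(\omega^+)$ be $k\times k$, and choose $y$ by Lemma
\ref{lem:test}. Apply the property of $\Phi$ to the positive matrix
$u=E_A(y^*x^*xy)$. We find $\zeta\in F^k$ with $\|\zeta\|\le1$ and
\[
\|xy\zeta\|^2=\langle\pi(u)\zeta,\zeta\rangle\ge\|xy\|_2^2-\tau^2 .
\]
Thus $\|xy\zeta\|\ge\|x\|-2\tau$, while $\|y\zeta\|\le1$.

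Let $G$ be the span of the vectors obtained from $F$ by applying at most $2L+2$
operators, each of which is $\ell$, $\ell^*$, $\ell\ell^*$ or an entry of an
element of $W_L(\omega)$. This space does not depend on $x$, and
$\dim G\le(2|\omega|+4)^Cr$ with $C=3^L(2L+2)$. Both $y\zeta$ and $xy\zeta$ lie
in $G^k$. So the compression $\Phi':T\to B(G)$ satisfies
$\|\Phi'(x)\|\ge\|x\|-2\tau$. Since $7\sqrt{2\tau}=\eps$, Lemma \ref{lem:dual}
gives $\rcp(W_0(\omega^+),\eps)\le\dim G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toeplitz}]
Apply Lemma \ref{lem:control}(iii) to the generating set consisting of $\ell$
and the unit ball of $A$. Since $\bar\alpha$ fixes $\ell$, we get
$\HT(\bar\alpha)=\sup_{\omega\subset A}\gr(\omega(n)^+)$. As
$|\omega(n)|\le n|\omega|$, Proposition \ref{prop:rank} bounds this by
$\HT_E(\alpha)$.

Conversely, $E(y)=\ell^*y\ell$ for $y\in\Mat(A)$. By induction on $L$, the
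sequence $W_L(\omega(n))$ is therefore controlled in $(T,\bar\alpha)$. Hence
$\HT_E(\alpha)\le\HT(\bar\alpha)$.
\end{proof}

\section{Entropy of amalgamated free products.}

We say that $(A_1,E_1)$ and $(A_2,E_2)$ satisfy \emph{Avitzour's condition over
$D$} if, possibly after exchanging the two spaces, there are unitaries
$u\in A_1$ and $v,v'\in A_2$ which commute with $D$ and satisfy
\[
E_1(u)=E_2(v)=E_2(v')=E_2(v'^*v)=0 .
\]
No invariance under the automorphisms is required. The next lemma is the
averaging argument of Powers \cite{Po} and Avitzour \cite{Av}.

\begin{lem}\label{lem:powers}
Assume Avitzour's condition over $D$. For $j\in\{1,2\}$ and $m\ge1$ there are
unitaries $s_1,\dots,s_m\in A_1*_DA_2$ such that
\[
\Big\|E_j(x)-\frac1m\sum_{i=1}^ms_ixs_i^*\Big\|\le\frac{4\|x\|}{\sqrt m}
\qquad(x\in\Mat(A_j)).
\]
\end{lem}

\begin{proof}
Take $s_i=(vu)^iv'$ if $j=1$, and $s_i=(vu)^iv'u$ if $j=2$. For $i<k$, regard
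$v'^*v$ as a single letter in $s_i^*s_k$. This makes $s_i^*s_k$ a reduced word
whose first and last letters come from $A_{3-j}$. By \eqref{eq:pingpong},
$Q_js_i^*s_kQ_j=0$. So the projections $R_i=s_iQ_js_i^*$ are pairwise
orthogonal.

If $E_j(x)=0$, then $x_i=s_ixs_i^*$ equals $R_ix_i+(1-R_i)x_iR_i$, again by
\eqref{eq:pingpong}. Hence $\|\sum_ix_i\|\le2\sqrt m\|x\|$. In general, apply
this to $x-E_j(x)$, and use that the $s_i$ commute with $D$.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be any unital exact $C^*$--algebra. Let $\alpha_1$ and $\alpha_2$ be
automorphisms of $D$--probability spaces $(A_1,E_1)$ and $(A_2,E_2)$ with
$\alpha_1|_D=\alpha_2|_D$. Then
\[
\max(\HT(\alpha_1),\HT(\alpha_2))\le\HT(\alpha_1*\alpha_2)
\le\HT_E(\alpha_1\oplus\alpha_2).
\]
If Avitzour's condition over $D$ holds, then
\[
\HT(\alpha_1*\alpha_2)=\HT_E(\alpha_1\oplus\alpha_2).
\]
\end{thm}

\begin{proof}
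The first inequality is monotonicity. Put $B=A_1\oplus A_2$ and
$\beta=\alpha_1\oplus\alpha_2$. By the universal property,
$\ell\mapsto\ell\otimes\ell$ extends the inclusion of $B\otimes\mathcal O_2$ to
a $*$--homomorphism
\[
T(B\otimes\mathcal O_2,E\otimes\sigma)\to T(B,E)\otimes T(\mathcal O_2,\sigma).
\]
This map is injective. Indeed, in the exterior tensor product of the two Fock
modules, the summands of bidegree $(k,k)$ form a reducing submodule for its
image, on which we recover the Fock representation of the left side. Composing
with \eqref{eq:embed}, we embed $\alpha_1*\alpha_2$ in $\bar\beta\otimes\id$.
Since $T(\mathcal O_2,\sigma)$ is exact, Theorem \ref{thm:toeplitz} gives
\[
\HT(\alpha_1*\alpha_2)\le\HT(\bar\beta)=\HT_E(\beta).
\]

Now assume Avitzour's condition. Fix $\omega\subset B$, and let
$S^{j}_{L,n}\subset\Mat(A_j)$ be the set of $j$-th coordinates of the elements
of $W_L(\omega(n))$. We claim that $(S^j_{L,n})_n$ is controlled in
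$(A_1*_DA_2,\alpha_1*\alpha_2)$ for $j=1,2$. This is clear for $L=0$. Suppose
it holds for $L$. By Lemma \ref{lem:powers}, the sequences $E_j(S^j_{L,n})$ are
uniformly approximated by controlled sequences, so they are controlled. The
$j$-th coordinate of $xE(y)z$ is $\frac12x_j(E_1(y_1)+E_2(y_2))z_j$, so the
claim holds for $L+1$. Finally,
\[
\rcp(W_L(\omega(n)),\eps)\le\rcp(S^1_{L,n},\eps)+\rcp(S^2_{L,n},\eps),
\]
and Lemma \ref{lem:control}(iii) gives
$\HT_E(\beta)\le\HT(\alpha_1*\alpha_2)$.
\end{proof}

\begin{cor}\label{cor:tame}
If $E_1$ and $E_2$ are tame, then
$\HT(\alpha_1*\alpha_2)=\max(\HT(\alpha_1),\HT(\alpha_2))$. In particular, this
holds if each of the two systems satisfies one of the three conditions of
Proposition \ref{prop:tame}, not necessarily the same one.
\end{cor}

\begin{proof}
The expectation $E:A_1\oplus A_2\to D$ is a sum of compositions of tame maps.
Hence $\HT_E(\alpha_1\oplus\alpha_2)=\HT(\alpha_1\oplus\alpha_2)$, and the two
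bounds in Theorem \ref{thm:main} agree.
\end{proof}

\begin{rem}\label{rem:corner}
One always has $\HT_E(\alpha_1\oplus\alpha_2)\ge\HT_{E_1}(\alpha_1)$. Indeed,
\[
xE_1(y)z\oplus0=2(x\oplus0)E(y\oplus0)(z\oplus0).
\]
By induction, $W_L(\omega)\oplus0$ lies in a multiple, depending only on $L$,
of $W_L((\omega\cup\{1\})\oplus0)$.
\end{rem}

\section{Failure of the maximum formula.}

We now construct automorphisms with $\HT(\alpha)=0$ and
$\HT_E(\alpha)=\infty$. Bounded trigonometric polynomials of degree $n$ can be
approximated by sampling $O(n)$ points of the circle. Nevertheless, their
integrals distinguish exponentially many probability measures. We shall store
these measures in $D$.

Let $\TT=\mathbb R/\mathbb Z$ and $\chi(t)=e^{2\pi it}$. Inner products and
norms $\|\cdot\|_2$ of functions are taken in $L^2(\TT)$.

\begin{lem}\label{lem:poly}
There are real trigonometric polynomials $g_1,g_2,\dots$ and a partition of the
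indices into consecutive finite blocks $I_1,I_2,\dots$ such that, with
$m=3^\nu$:
\begin{enumerate}
\item $e^{m/8}/4\le|I_\nu|\le2^m$;
\item if $j\in I_\nu$, then $\|g_j\|_\infty\le1/2$, and $\hat g_j(k)=0$ unless
$m<|k|<3m$;
\item $\|g_i\|_2^2\ge1/16$, and $\langle g_i,g_j\rangle\le\|g_i\|_2^2-1/64$
whenever $i\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
The normalized Fej\'er kernel $K(t)=\frac1m\sum_{|k|<m}(1-|k|/m)\chi(kt)$ is
nonnegative, and $\sum_{r=1}^mK(t-r/m)=1$. For $s\in\mathbb R^m$ put
\[
u_s(t)=\sum_{r=1}^ms_rK(t-r/m),\qquad g_s(t)=\tfrac12u_s(t)\cos(4\pi mt).
\]
Then $\|g_s\|_2^2=\|u_s\|_2^2/8$. Parseval's identity on $\mathbb Z/m$ and the
inequalities $\frac12\le(1-k/m)^2+(k/m)^2\le1$, for $0\le k<m$, give
\[
\frac1{16m}\sum_rs_r^2\le\|g_s\|_2^2\le\frac1{8m}\sum_rs_r^2 .
\]
For $s\in\{\pm1\}^m$, the polynomial $g_s$ satisfies (ii).

Choose a maximal subset of $\{\pm1\}^m$ whose elements differ pairwise in at
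least $m/4$ places. By Hoeffding's inequality it has at least $e^{m/8}$
elements. Distinct elements satisfy $\|g_s-g_{s'}\|_2^2\ge1/16$. The numbers
$\|g_s\|_2^2$ lie in $[1/16,1/8]$, so at least a quarter of them lie in one
interval of length $1/64$. The corresponding polynomials form the $\nu$-th
block. Two distinct members $g,g'$ of it satisfy
\[
2\big(\|g\|_2^2-\langle g,g'\rangle\big)
=\|g-g'\|_2^2+\|g\|_2^2-\|g'\|_2^2\ge\tfrac3{64}.
\]
Members of different blocks are orthogonal, by (ii).
\end{proof}

Given pairwise orthogonal positive elements $h_1,h_2,\dots$ of norm one in a
$C^*$--algebra, define the finite sums
\begin{equation}\label{eq:G}
G_k=\sum_j\Big(\int_\TT\chi(kt)g_j(t)\,dt\Big)h_j\qquad(k\ne0).
\end{equation}

\begin{lem}\label{lem:lower}
Let $(A,E)$ be a $D$--probability space, with $h_j\in D$ as above.
\begin{enumerate}
\item Let $m=3^\nu$. Suppose that $a_0,\dots,a_{9m-1}\in A\cap W_L(\omega)$
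satisfy $E(a_k^*a_l)=G_{l-k}$ for $k\ne l$. Then
$\rcp(W_{L+2}(\omega),1/256)\ge e^{m/8}/8$.
\item Let $\alpha$ be an automorphism of $(A,E)$ and $a\in A$ a contraction.
Suppose that the elements $a_k=a^*\alpha^k(a)$, $k\in\mathbb Z$, satisfy
$a_k^*=a_{-k}$, $a_ka_l=a_{k+l}$, and $E(a_k)=G_k$ for $k\neq0$. Then
$\HT_E(\alpha)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $i\in I_\nu$ put
\[
x_i=\sum_j\langle g_i,g_j\rangle h_j=\sum_{k\ne0}\hat g_i(k)G_k .
\]
The columns $y=(3m)^{-1/2}(a_k)_{3m\le k<6m}$ and
$z=(9m)^{-1/2}(a_l)_{0\le l<9m}$ belong to $W_L(\omega)$. The Toeplitz matrix
$c=\sqrt3\,(\hat g_i(l-k))_{k,l}$, with the same ranges of indices, has norm at
most $\sqrt3\|g_i\|_\infty\le1$. For each $k$, the differences $l-k$ cover all
the frequencies of $g_i$. Hence $x_i=E(y^*cz)\in W_{L+2}(\omega)$.

Put $\gamma_i=\|g_i\|_2^2$. By Lemma \ref{lem:poly}(iii),
\[
\|1+x_i\|=1+\gamma_i,\qquad
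0\le1+x_i\le1+\gamma_i-\tfrac1{64}+\tfrac1{64}h_i .
\]
Suppose that $(\Phi,\Psi,X)$ approximates $1$ and these $x_i$ within $1/256$.
Then
\[
1+\gamma_i-\tfrac1{128}\le\|\Phi(1+x_i)\|
\le1+\gamma_i-\tfrac1{64}+\tfrac1{64}\|\Phi(h_i)\|,
\]
so $\|\Phi(h_i)\|\ge1/2$. Taking the trace in $\sum_{i\in I_\nu}\Phi(h_i)\le1$
gives $\rank X\ge|I_\nu|/2$.

(ii) Let $\omega=\{a\}$. We have $a_k\in W_1(\omega(n+1))$ for $0\le k\le n$.
Taking products, $a_k\in W_{L+1}(\omega(n+1))$ for $0\le k\le2^Ln$. Apply (i)
with $n=\lceil9m/2^L\rceil$ and let $\nu\to\infty$. This gives
$\HT_E(\alpha)\ge2^L/72$ for every $L$.
\end{proof}

When the $h_j$ can be chosen central, there is a simple construction.

\begin{example}\label{ex:comm}
Suppose that $D$ has infinite dimensional center, and choose the $h_j$ in the
center. Let $z_1,z_2$ be the coordinate unitaries of $C(\TT^2)$. The skew shift
$\beta$, given by $\beta(z_1)=z_1$ and $\beta(z_2)=z_1z_2$, has entropy zero.
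Put $A=D\otimes C(\TT^2)$, $\alpha=\id\otimes\beta$ and
\[
E(d\otimes f)=d\,\Big(\int_{\TT^2}f+
\sum_jh_j\int_{\TT^2}f(t_1,t_2)g_j(t_1)\,dt_1dt_2\Big).
\]
The series converges in norm because $g_j\to0$ weakly. Since $1+g_j\ge1/2$, the
map $E$ is a faithful conditional expectation, and it commutes with $\alpha$.
Lemma \ref{lem:lower}(ii) applies with $a=z_2$. The unitaries
$1\oplus-1\in D\oplus D$ and $z_2,z_2^2\in A$ satisfy Avitzour's condition. By
Theorem \ref{thm:main} and Remark \ref{rem:corner}, $\HT(\alpha*\id)=\infty$ on
$A*_D(D\oplus D)$, although $\HT(\alpha)=0$. Thus \eqref{eq:max} fails even for
commutative $A_1$ and $A_2$.
\end{example}

For general $D$, we must choose the $h_j$ so that they can be approximated
cheaply \emph{together with} any given finite subset of $D$. We do this by
excising a pure state, in the spirit of \cite{AAP}. In the next two lemmas and
the proposition following them, $D$ is separable, unital, exact and infinite
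dimensional, and $D\subset B(H)$ is its universal representation.

\begin{lem}\label{lem:excise}
There are a pure state $\phi$ on $D$ and a positive $b\in D$ with $\phi(b)=0$,
such that the spectral projections $p_t=1_{(0,t)}(b)\in D''$ are nonzero for
all $t>0$ and
\[
\lim_{t\to0}\|p_t(d-\phi(d))p_t\|=0\qquad(d\in D).
\]
\end{lem}

\begin{proof}
Let $J$ be the closed ideal generated by the projections $p\in D$ with
$pDp=\mathbb Cp$. If $1\in J$, then $1$ is a finite sum $\sum_ia_ip_ib_i$ with
such projections $p_i$. Since $\dim p_iDp_j\le1$, this would make $D=1D1$
finite dimensional. So there is a pure state $\phi$ vanishing on $J$.

Let $b$ be a strictly positive element of the hereditary subalgebra
$\{d:\phi(d^*d)=\phi(dd^*)=0\}$. The kernel of a pure state is the sum of its
left kernel and the adjoint of the left kernel. Hence $\phi$ is the only state
vanishing at $b$. If $0$ were isolated in the spectrum of $b$, the projection
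$p=1_{\{0\}}(b)$ would belong to $D$ and support exactly one state, namely
$\phi$. Then $pDp=\mathbb Cp$ and $\phi(p)=1$, contradicting $\phi(J)=0$. Thus
$p_t\ne0$.

The state of a unit vector in $p_tH$ takes a value at most $t$ at $b$. By
weak$^*$ compactness, such states converge to $\phi$ as $t\to0$. So the
numerical radius of $p_t(d-\phi(d))p_t$ tends to zero.
\end{proof}

The next proof splits an approximation with a quasicentral element, as in
\cite[Lemma 3.1]{BDS}.

\begin{lem}\label{lem:local}
Given $\omega\subset D$ and $\eps>0$, there are $t>0$, a finite dimensional
$C^*$--algebra $Y$, a projection $f\in Y$, and u.c.p.\ maps
\[
\Lambda:D\to Y\otimes B(p_tH),\qquad\Gamma:Y\otimes B(p_tH)\to B(H)
\]
such that:
\begin{enumerate}
\item $\|\Gamma\Lambda(d)-d\|\le\eps$ and $\dist(\Lambda(d),Y\otimes1)\le\eps$
for $d\in\omega$;
\item $\Lambda(d)=f\otimes d$ and $\Gamma\Lambda(d)=d$ for all $d\in D$ with
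$d=p_tdp_t$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the elements of $\omega$ are self--adjoint. Choose $\eta>0$
such that, for contractions $c\ge0$ and $d$,
\begin{equation}\label{eq:split}
\|[c,d]\|\le2\eta\ \Longrightarrow\
\|c^{1/2}dc^{1/2}+(1-c)^{1/2}d(1-c)^{1/2}-d\|\le\eps/3 .
\end{equation}
By exactness, there are u.c.p.\ maps $\Phi:D\to M_r$ and $\Psi:M_r\to B(H)$
with $\|\Psi\Phi(d)-d\|\le\eps/3$ on $\omega$. Extend $\Phi$ and $\phi$
normally to $D''$.

Let $(\pi,K,\Omega)$ be the GNS representation of $\phi$. Choose a finite rank
positive contraction $e$ on $K$ with $e\Omega=\Omega$ and
$\|[e,\pi(d)]\|\le\eta$ for $d\in\omega$ (see \cite[Lemma 3.4]{BDS}). Let $K_0$
be the span of $eK$ and $\pi(\omega)eK$, and let $m_d$ be the compression of
$\pi(d)$ to $K_0$. By Kadison's transitivity theorem, $K_0$ has an orthonormal
basis $\pi(x_1)\Omega,\dots,\pi(x_s)\Omega$ with $x_i\in D$ and $x_1=1$.

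Write $p=p_t$. Below, $o(1)$ refers to norm convergence as $t\to0$. Define
$S_0:K_0\otimes pH\to H$ by $S_0(\pi(x_i)\Omega\otimes\xi)=x_i\xi$. By Lemma
\ref{lem:excise}, $S_0^*dS_0=m_d\otimes1+o(1)$ for every $d\in D$. In
particular, the restriction $S_1$ of $S_0$ to
$(K_0\ominus\mathbb C\Omega)\otimes pH$ satisfies $S_1^*S_1=1+o(1)$ and
$pS_1=o(1)$. Replace $S_1$ by the isometry in the polar decomposition of
$(1-p)S_1$. For small $t$ this gives an isometry $S=S_0+o(1)$ with
\[
S(\Omega\otimes\xi)=\xi\quad(\xi\in pH),\qquad
S^*dS=m_d\otimes1+o(1)\quad(d\in D).
\]

Put $c=S(e\otimes1)S^*$, so that $cp=p$. For $d\in\omega$ we have
$\pi(d)eK\subset K_0$, and therefore
\[
\|(dS-S(m_d\otimes1))(e\otimes1)\|^2=\|e(m_{d^2}-m_d^2)e\|+o(1)=o(1).
\]
Hence $[c,d]=S([e,m_d]\otimes1)S^*+o(1)$, and \eqref{eq:split} applies for
small $t$.

Since $p_t$ decreases strongly to $0$, we have $\Phi(p)=o(1)$. So the u.c.p.\
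map
\[
\Phi_t(d)=\Phi((1-p)d(1-p))+\phi(d)\Phi(p)
\]
satisfies $\Phi_t(d)=\Phi(d)+o(1)$. Let $Y=M_r\oplus B(K_0)$, and let $f$ be
the projection onto $\mathbb C\Omega$ in the second summand. With $\rho$ any
state on $B(pH)$, put
\begin{align*}
\Lambda(d)&=(\Phi_t(d)\otimes1)\oplus S^*dS,\\
\Gamma(y\oplus y')&=(1-c)^{1/2}\,\Psi\big((\id\otimes\rho)(y)\big)\,(1-c)^{1/2}
+c^{1/2}Sy'S^*c^{1/2}.
\end{align*}
Since $c^{1/2}SS^*=c^{1/2}$, these maps are u.c.p., and (i) holds for small
$t$. If $d=pdp$, then $\Phi_t(d)=0$ because $\phi(p)=0$. Moreover
$S^*dS=f\otimes d$ and $c^{1/2}dc^{1/2}=d$. This proves (ii).
\end{proof}

Let $\mathcal K$ be the compact operators on $\ell^2=\ell^2(\{0,1,\dots\})$,
with matrix units $e_{ij}$, and put $D_1=D\otimes(\mathcal K+\mathbb C1)$.
Given pairwise orthogonal positive contractions $h_1,h_2,\dots\in D$, set
\[
r_j=h_j\otimes(e_{00}-e_{jj})+(h_j-h_j^2)^{1/2}\otimes(e_{0j}+e_{j0}),\qquad
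q_j=1\otimes e_{jj}+r_j .
\]
Then $q_j$ is the range projection of the isometry
$\xi\mapsto h_j^{1/2}\xi\otimes\delta_0+(1-h_j)^{1/2}\xi\otimes\delta_j$. So
the $q_j$ are pairwise orthogonal nonzero projections, and the $(0,0)$ entry of
$q_j$ is $h_j$. The algebra $Z=C^*(1,q_1,q_2,\dots)$ is isomorphic to the
algebra of convergent sequences.

\begin{prop}\label{prop:linear}
The $h_j$ can be chosen of norm one so that the following holds. For every
$\omega\subset D_1$ and $\eps>0$ there is $C$ such that
\[
\rcp(\omega\cup\{w,w^2,\dots,w^n\},\eps)\le Cn
\]
for all $n\ge1$ and all unitaries $w\in Z$.
\end{prop}

\begin{proof}
Each $h_j$ will be a continuous function of $b$, and these functions will have
disjoint compact supports in $(0,\infty)$. Suppose that $h_1,\dots,h_N$ have
been chosen. Let $F_N\subset D$ be the span of $1$, the first $N$ terms of a
fixed dense sequence, and the elements $h_j$ and $(h_j-h_j^2)^{1/2}$ for
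$j\le N$. Let $R_N$ be the span of $1$ and the $e_{ij}$ with $i,j\le N$.

Apply Lemma \ref{lem:local} to a basis of $F_N$, with a sufficiently small
tolerance, and tensor the resulting maps with the identity map on $B(\ell^2)$.
We obtain $t_N,Y_N,f_N,\Lambda_N,\Gamma_N$ such that
\begin{equation}\label{eq:head}
\|\Gamma_N\Lambda_N(x)-x\|\le1/N,\qquad
\dist(\Lambda_N(x),Y_N\otimes1\otimes R_N)\le1/N
\end{equation}
for all $x$ in the unit ball of $F_N\otimes R_N$. Now choose $h_{N+1}$ of norm
one, given by a function supported to the left of $t_1,\dots,t_N$ and of the
previous supports. This is possible because every $p_t$ is nonzero. With these
choices, part (ii) of Lemma \ref{lem:local} applies at stage $N$ to the entries
of every $r_j$ with $j>N$.

Given $\omega$ and $\eps$, fix $N$ such that $11/\sqrt N\le\eps/2$ and $\omega$
is within $\eps/4$ of the unit ball of $F_N\otimes R_N$. Write $p=p_{t_N}$. A
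unitary $w\in Z$ is within $\eps/(4n)$ of a unitary $w'\in Z$ whose spectrum
has $m=O(n)$ points, the constant depending only on $\eps$. All but one of the
minimal spectral projections of $w'$ are finite sums of the $q_j$. So there are
disjoint finite sets $J_1,\dots,J_{m-1}$ of integers greater than $N$, such
that every power of $w'$ has the form $z'+z''$, where $z'$ is in the unit ball
of $F_N\otimes R_N$ and
\[
z''=\sum_{i=1}^{m-1}\lambda_i\sum_{j\in J_i}q_j,\qquad|\lambda_i|\le2 .
\]
By Lemma \ref{lem:local}(ii),
\begin{equation}\label{eq:tail}
\Gamma_N\Lambda_N(z'')=z'',\qquad
\Lambda_N(z'')=\sum_i\lambda_i\sum_{j\in J_i}
(1\otimes1\otimes e_{jj}+f_N\otimes r_j).
\end{equation}

Define $r_j'\in B(pH\otimes\ell^2)$ like $r_j$, with
$h_j'=\lfloor Nh_j\rfloor/N$ in place of $h_j$. The operators $r_j-r_j'$ have
orthogonal supports and norm at most $2/\sqrt N$. For
$s\in\{1/N,2/N,\dots,1\}$, let $p_{j,s}$ be the spectral projection of $h_j'$
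at $s$, and put $u_{i,s}=\sum_{j\in J_i}p_{j,s}\otimes e_{j0}$. These are
partial isometries, and
\[
\sum_{j\in J_i}r_j'=\sum_s\Big(s\,(u_{i,s}^*u_{i,s}-u_{i,s}u_{i,s}^*)
+(s-s^2)^{1/2}(u_{i,s}+u_{i,s}^*)\Big).
\]

Let $X\subset B(pH\otimes\ell^2)$ be the $C^*$--algebra generated by
$1\otimes R_N$, the $u_{i,s}$, and the projections
$\sum_{j\in J_i}1\otimes e_{jj}$. The projections $\sum_{j\in J_i}p_{j,s}$ are
orthogonal for distinct pairs $(i,s)$. So each nonzero $u_{i,s}$ contributes
one direct summand $M_{N+2}$ to $X$. What remains is at most one copy of
$M_{N+1}$ and $m$ copies of $\mathbb C$. Thus $\rank X\le m(N+2)^2$.

Let $\mathcal P$ be a conditional expectation of
$Y_N\otimes B(pH\otimes\ell^2)$ onto $Y_N\otimes X$. By \eqref{eq:head}, the
map $\Gamma_N\mathcal P\Lambda_N$ moves the unit ball of $F_N\otimes R_N$ by at
most $3/N$. By \eqref{eq:tail}, $\Lambda_N(z'')$ is within $4/\sqrt N$ of
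$Y_N\otimes X$, so this map moves $z''$ by at most $8/\sqrt N$. It therefore
moves each element of $\omega\cup\{w,\dots,w^n\}$ by at most $\eps$. It factors
through $Y_N\otimes X$, which has rank $O(n)$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $D$ be a separable unital exact $C^*$--algebra. Then \eqref{eq:max} holds
for all pairs of automorphisms of $D$--probability spaces which agree on $D$ if
and only if $D$ is finite dimensional.

More precisely, if $D$ is infinite dimensional, there is a separable
$D$--probability space $(A,E)$ with an inner automorphism $\alpha$ such that
$\alpha|_D=\id$ and $\HT(\alpha)=0$, while $\HT(\alpha*\id)=\infty$ both on
$A*_D(D\oplus D)$ and on $A*_D(D\otimes\mathcal T)$.
\end{thm}

\begin{proof}
The finite dimensional case is \cite[Theorem 5.7]{BDS}, and is also contained
in Corollary \ref{cor:tame}. Let $D$ be infinite dimensional, and choose the
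$h_j$ by Proposition \ref{prop:linear}.

Let $\theta_j:\TT\to\TT$ be the inverse of the homeomorphism
$t\mapsto t+\int_0^tg_j$. It is $2$--Lipschitz and carries Lebesgue measure to
$(1+g_j)\,dt$. Since the $g_j$ are bounded and tend weakly to zero,
$\theta_j\to\id$ uniformly. Hence
\[
w(t)=\chi(t)1+\sum_j\big(\chi(\theta_j(t))-\chi(t)\big)q_j
\]
defines a Lipschitz function from $\TT$ to the unitary group of $Z$. Regard $w$
as an element of $B=C(\TT)\otimes D_1$. Let $E_B:B\to D$ be the conditional
expectation which integrates over $\TT$ and takes the $(0,0)$ entry. Then
$E_B(w^k)=G_k$ for $k\ne0$.

Put $A=M_2(D\otimes B)$. Embed $D$ in $A$ by
\[
d\mapsto\diag(1\otimes d,\ d\otimes1),
\]
where the first entry uses the inclusion $D\subset B$. With $\psi$ a faithful
state on $D$, define $E(x)=(\psi\otimes E_B)(x_{11})$. This is a conditional
expectation onto the embedded copy of $D$. As a map into $D$, it is the slice
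map of a product state on
$M_2\otimes D\otimes C(\TT)\otimes(\mathcal K+\mathbb C1)$. Each factor of that
state has a faithful GNS representation, hence so does $E$.

The unitary $U=\diag(1,1\otimes w)$ commutes with $D$, and $\alpha=\Ad U$ fixes
the $(1,1)$ entry of every matrix. Thus $\alpha$ is an automorphism of $(A,E)$
with $\alpha|_D=\id$. For
$a=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ we have
$a^*\alpha^k(a)=\diag(1\otimes w^k,0)$. So $\HT_E(\alpha)=\infty$ by Lemma
\ref{lem:lower}(ii). The assertion about $D\otimes\mathcal T$ follows from
Theorem \ref{thm:toeplitz}. The central unitaries $\chi,\chi^2\in A$ and the
unitary $1\oplus-1\in D\oplus D$ satisfy Avitzour's condition. So the assertion
about $D\oplus D$ follows from Theorem \ref{thm:main} and Remark
\ref{rem:corner}.

It remains to show that $\HT(\alpha)=0$. We have $\alpha=\id_D\otimes\alpha'$,
where $\alpha'=\Ad\diag(1,w)$ acts on $C(\TT,M_2(D_1))$. It suffices to
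consider a finite set $\omega$ of matrices with a single nonzero entry
$g\otimes d$, where $g$ is Lipschitz, $\|g\|_\infty\le1$, and $d$ belongs to a
finite set $\omega_1$ of contractions in $D_1$.

Fix $\eps>0$. At a point $t$, the entries of the elements of $\omega(n)$ are
multiples, by scalars of modulus at most one, of elements $w(t)^kdw(t)^{-l}$
with $0\le k,l<n$. They therefore lie in
$P_1(\omega_1\cup\{w(t),\dots,w(t)^n\})$. By Lemma \ref{lem:control}(ii) and
Proposition \ref{prop:linear}, the values of $\omega(n)$ at $t$ can be
approximated within $\eps/2$ with rank $O(n)$, uniformly in $t$.

The elements of $\omega(n)$ have Lipschitz constant $O(n)$. Cover $\TT$ by
$O(n)$ open arcs on which they vary by at most $\eps/2$. Evaluate at one point
of each arc, apply the approximation at that point, and reassemble with a
partition of unity. This gives $\rcp(\omega(n),\eps)=O(n^2)$. Hence
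$\HT(\alpha)\le\HT(\alpha')=0$.
\end{proof}

\begin{rem}
Some nondegeneracy hypothesis is needed for the equality in Theorem
\ref{thm:main}. Take $\alpha_1=\alpha$ as above and $A_2=D$. Then
$\HT(\alpha_1*\id)=0$, whereas $\HT_E(\alpha_1\oplus\id)=\infty$ by Remark
\ref{rem:corner}.
\end{rem}

\section{Applications.}

\subsection{Free permutations and amalgams of groups.}
Consider the reduced free product over $D$ of copies of a $D$--probability
space $(A,E)$, indexed by a set $I$. A permutation of $I$ induces an
automorphism of this algebra, called a \emph{free permutation}. The next
theorem answers \cite[Question 11]{D}. It removes the assumption
$\dim D<\infty$ from \cite[Theorem 6.1.1]{BDS}.

\begin{subthm}
For every $D$ and every $D$--probability space $(A,E)$, all free permutations
have entropy zero.
\end{subthm}

\begin{proof}
We use the reduction from \cite{BDS}. Let $\mathbb F$ be the free group on
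generators $(u_i)_{i\in I}$, and let $\gamma$ be the automorphism of
$C^*_r(\mathbb F)$ induced by the given permutation. By \cite{BC,D},
$\HT(\gamma)=0$. The algebra $(D\otimes C^*_r(\mathbb F))*_DA$, formed with the
canonical trace on $C^*_r(\mathbb F)$, is the reduced crossed product by
$\mathbb F$ of the free product of copies of $A$ indexed by $\mathbb F$. So the
subalgebras $u_iAu_i^*$ generate the free product indexed by $I$. On it,
$(\id\otimes\gamma)*\id$ restricts to the free permutation. The two factors
satisfy conditions (iii) and (ii) of Proposition \ref{prop:tame}, respectively.
By Corollary \ref{cor:tame}, $\HT((\id\otimes\gamma)*\id)=0$.
\end{proof}

For an automorphism $\gamma$ of a discrete group $G$, write $\hat\gamma$ for
the induced automorphism of $C^*_r(G)$.

\begin{subthm}
Let $G_1$ and $G_2$ be exact discrete groups with a common subgroup $H$. Let
$\gamma_j\in\Aut(G_j)$ satisfy $\gamma_j(H)=H$ and $\gamma_1|_H=\gamma_2|_H$.
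Suppose that there are homomorphic retractions $r_j:G_j\to H$ with
$r_j\gamma_j=\gamma_jr_j$. Then, on $C^*_r(G_1*_HG_2)$,
\[
\HT(\widehat{\gamma_1*\gamma_2})=\max(\HT(\hat\gamma_1),\HT(\hat\gamma_2)).
\]
\end{subthm}

\begin{proof}
The map $g\mapsto(r_j(g),gH)$ is a $G_j$--equivariant bijection of $G_j$ onto
$H\times G_j/H$. So
$\lambda(g)\mapsto\lambda_H(r_j(g))\otimes\lambda_{G_j/H}(g)$ defines a
$*$--homomorphism
\[
C^*_r(G_j)\to C^*_r(H)\otimes B(\ell^2(G_j/H)).
\]
It is equivariant for the automorphisms induced by $\gamma_j$. Slicing by the
vector state of the trivial coset gives the canonical expectation onto
$C^*_r(H)$. Now apply Proposition \ref{prop:tame}(iii) and Corollary
\ref{cor:tame}.
\end{proof}

\subsection{Split extensions.}
Question 1.1 of \cite{BDS} asks whether the entropy of an equivariantly split
extension is at most the larger of the entropies of the ideal and the quotient.

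\begin{subthm}
There is an equivariantly split extension $0\to I\to C\to B\to0$ of separable
nuclear $C^*$--dynamical systems in which $I$ and $B$ have entropy zero and $C$
has infinite entropy.
\end{subthm}

\begin{proof}
Let $J=C([0,1]^{\mathbb Z})\rtimes\mathbb Z$ be the crossed product by the
shift, and let $w\in J$ be the implementing unitary. Then
$\HT(\Ad w)=\infty$. Let $(B,\beta)$ be the skew shift on $C(\TT^2)$ from
Example \ref{ex:comm}. Define $\rho:B\to\ell^\infty(\mathbb Z,J)$ by
$\rho(z_1)=(w)_k$ and $\rho(z_2)=(w^k)_k$. It intertwines $\beta$ and the
translation $s((x_k)_k)=(x_{k+1})_k$. Put
\[
I=c_0(\mathbb Z)\otimes J,\qquad
C=\{b\oplus(\rho(b)+x):b\in B,\ x\in I\},\qquad\alpha=(\beta\oplus s)|_C .
\]
The extension is split equivariantly by $b\mapsto b\oplus\rho(b)$. Translation
on $c_0(\mathbb Z)$ has entropy zero, hence so does $\alpha|_I$.

Identify $J$ with the summand of $I$ at $0$, and let $z=z_2\oplus\rho(z_2)$.
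Then $\alpha^k(z)x\alpha^k(z)^*=w^kxw^{-k}$ for $x\in J$. So for
$\omega\subset J$, the sequence $\bigcup_{0\le k<n}w^k\omega w^{-k}$ is
controlled in $(C,\alpha)$. By Lemma \ref{lem:control}(iii),
$\HT(\alpha)\ge\HT(\Ad w)=\infty$.
\end{proof}

\subsection{Type I algebras and tensor products.}
Let $\mathcal N$ be an infinite set of positive integers, and let $X$ be the
one--point compactification of $\bigcup_{\nu\in\mathcal N}I_\nu$. Put
$g_\infty=0$. Complete $C(X\times\TT)$ to a Hilbert $C(X)$--module $\mathcal H$
with the inner product
\[
\langle\xi,\xi'\rangle(j)
=\int_\TT\overline{\xi(j,t)}\,\xi'(j,t)\,(1+g_j(t))\,dt .
\]
Let $U$ be the unitary on $C(X)\oplus\mathcal H$ which is the identity on
$C(X)$ and multiplication by $\chi$ on $\mathcal H$. Let $K$ be the algebra of
compact operators on this module. It is Morita equivalent to $C(X)$, hence of
type~I. Let $\kappa_{\mathcal N}$ be the automorphism $\Ad U$ of
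$K+\mathbb C1$.

View $\chi^k\in\mathcal H$ as an operator $a_k\in K$ from $C(X)$ to
$\mathcal H$. Then $a_k=\kappa_{\mathcal N}^k(a_0)$, and $a_k^*a_l=G_{l-k}$ for
$k\ne l$. Here $h_j\in C(X)$ is the indicator function of $j$, and the sum in
\eqref{eq:G} runs over $j\in X\setminus\{\infty\}$. The proof of Lemma
\ref{lem:lower}(i) uses only one block at a time. We can therefore apply it for
$\nu\in\mathcal N$, with $E=\id$. Together with Lemma \ref{lem:control}(iii),
it gives
\begin{equation}\label{eq:kappa}
\HT(\kappa_{\mathcal N})\ge1/72 .
\end{equation}

\begin{subthm}
There is a separable unital $C^*$--algebra of type I which has an inner
automorphism of infinite topological entropy.
\end{subthm}

\begin{proof}
Consider the algebra generated by $c_0(\mathbb N)\otimes K$ and the multiplier
$V=(U^r)_{r\ge1}$. It is of type~I, since it has a type~I ideal with
commutative quotient. By monotonicity and \eqref{eq:kappa},
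$\HT(\Ad V)\ge\HT(\kappa_{\mathcal N}^r)\ge r/72$ for all $r$.
\end{proof}

This disproves the conjecture in \cite{B2}. By Neshveyev and St\o rmer
\cite{NS}, such an automorphism has CNT entropy zero for every invariant state.
So the CNT variational principle also fails for type~I algebras.

\begin{subthm}
There are automorphisms $\alpha$ and $\beta$ of separable unital type I
$C^*$--algebras, both of finite positive entropy, such that
\[
\HT(\alpha\otimes\beta)=\max(\HT(\alpha),\HT(\beta))<\HT(\alpha)+\HT(\beta).
\]
\end{subthm}

\begin{proof}
Let $m_{\mathcal N}(n)$ be the largest number $3^\nu\le n$ with
$\nu\in\mathcal N$, or $0$ if there is none. Let $C_n\subset C(X)$ consist of
the functions which are constant outside the blocks $I_\nu$ with $3^\nu\le n$.
By Lemma \ref{lem:poly}, $\dim C_n\le2^{m_{\mathcal N}(n)+1}$, and $G_k\in C_n$
for $0<|k|\le n$.

Let $\xi$ and $\xi'$ range over $1\oplus0$ and $n$ consecutive vectors
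$0\oplus\chi^k$, and let $c$ range over $C_n$. The operators
$\xi c\langle\xi',\cdot\rangle$ then span a $*$--subalgebra of $K$ of dimension
at most $(n+1)^2\dim C_n$. The union of all these subalgebras is dense in $K$.
Suppose that $\omega$ lies in the unitization of one of them. Then there is
$n_0$ such that, for every $n$, the set $\omega(n)$ lies in the unitization of
one with parameter $n+n_0$. Therefore
\begin{equation}\label{eq:gaps}
\log\rcp(\omega(n),\eps)\le m_{\mathcal N}(n+n_0)\log2+O(\log n).
\end{equation}
With \eqref{eq:kappa}, this gives $1/72\le\HT(\kappa_{\mathcal N})\le\log2$.

Let $\mathcal N_1$ be the set of even squares and $\mathcal N_2$ the set of odd
squares. Put $\alpha=\kappa_{\mathcal N_1}$ and $\beta=\kappa_{\mathcal N_2}$.
Then $\min(m_{\mathcal N_1}(n),m_{\mathcal N_2}(n))=o(n)$. For sets $\omega_1$
and $\omega_2$ as above, \eqref{eq:gaps} shows that the smaller of the two
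numbers $\frac1n\log\rcp(\omega_j(n),\eps)$ tends to zero. So the upper limit
of their sum is at most $\max(\HT(\alpha),\HT(\beta))$. Since
\[
\rcp((\omega_1\otimes\omega_2)(n),2\eps)
\le\rcp(\omega_1(n),\eps)\,\rcp(\omega_2(n),\eps),
\]
we obtain $\HT(\alpha\otimes\beta)\le\max(\HT(\alpha),\HT(\beta))$. The reverse
inequality is monotonicity.
\end{proof}

\end{document}
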